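# Noncrossing covering paths with 3n/4 edges, and new bounds for covering trees and rainbow polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every set of $n$ points in the plane can be covered by a noncrossing polygonal path with at most $3n/4+3$ edges, and by a noncrossing tree with at most $2n/3+1$ edges. Both can be computed in $O(n\log n)$ time. The best previous bounds were $\lceil 6n/7\rceil$ and $\lceil 4n/5\rceil$. We also raise the lower bound for trees from $9n/17-O(1)$ to $6n/11-O(1)$, and we improve both known bounds on the size of perfect rainbow polygons.

## 1. Introduction

A *covering path* for a finite planar set $P$ is a path with straight edges whose union contains $P$. Its vertices may be arbitrary points of the plane. Covering trees and covering cycles are defined in the same way. They are *noncrossing* if distinct edges meet only in common endpoints.

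Let $\pi(n)$ be the least integer such that every set of $n$ points has a noncrossing covering path with at most $\pi(n)$ edges. Let $\tau(n)$ be the corresponding number for trees.

A *perfect rainbow polygon* for a colored point set is a simple polygon containing exactly one point of each color, in its interior or on its boundary. Let $\rho(k)$ be the least integer such that every $k$-colored set with no three collinear points has a perfect rainbow polygon with at most $\rho(k)$ vertices.

### Previous results

Dumitrescu, Gerbner, Keszegh and Tóth [3] proved
$$\frac{5n-4}{9}\le\pi(n)\le\Big(1-\frac1{601080391}\Big)n,\qquad \frac{9n-4}{17}\le\tau(n)\le\Big\lfloor\frac{5n}6\Big\rfloor .$$
Flores-Peñaloza et al. [4] proved $20k/19-O(1)\le\rho(k)\le 10k/7+O(1)$.

Biniaz [2] improved the three upper bounds to $\pi(n)\le 21n/22$, $\tau(n)\le\lceil 4n/5\rceil$ and $\rho(k)\le\lceil 7k/5\rceil+6$. Akitaya et al. [1] then proved $\pi(n)\le\lceil 6n/7\rceil$. To our knowledge these are the best known bounds.

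### New results

**Theorem 1.** *Every set of $n$ points in the plane has a noncrossing covering path with at most $3\lfloor n/4\rfloor+3$ edges, and a noncrossing covering cycle with at most $3\lfloor n/4\rfloor+5$ edges. The path can be computed in $O(n\log n)$ time.*

**Theorem 2.** *For $n\ge2$,*
$$\frac{6n-10}{11}\le\tau(n)\le\Big\lfloor\frac{2n}3\Big\rfloor+1 .$$
*A tree satisfying the upper bound can be computed in $O(n\log n)$ time.*

**Theorem 3.** *For $k\ge3$,*
$$\frac{12k-32}{11}\le\rho(k)\le 2\Big\lfloor\frac{2k}3\Big\rfloor+2 .$$

Theorems 1 and 2 need no general position assumption. Running times refer to the real RAM. The leading coefficients compare as follows.

| | previous lower | new lower | new upper | previous upper |
|---|---|---|---|---|
| $\pi$ | $5/9$ [3] | not improved | **3/4** | $6/7$ [1] |
| $\tau$ | $9/17$ [3] | **6/11** | **2/3** | $4/5$ [2] |
| $\rho$ | $20/19$ [4] | **12/11** | **4/3** | $7/5$ [2] |

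As in [1, 2, 3], we sort the points from left to right and cut them into blocks. We depart from those papers in two ways. First, we join the blocks at very distant vertices, using nearly vertical edges that each cover a point. Second, our path need not visit the blocks in left-to-right order. This saves one edge in every block of four points, whatever the shape of the block.

The lower bounds refine the "twin" construction and charging argument of [3]. Theorems 1 and 2 are proved from scratch. Theorem 3 also uses two facts from [4], stated where they are needed.

## 2. Columns and tilting

After a small shear, which can be found by sorting, we may assume that the points have distinct $x$-coordinates. Let $\eta$ be one third of the smallest difference between two of these coordinates. The *column* of a point $p$ is the vertical strip $|x-x(p)|\le\eta$. The columns are pairwise disjoint. Let $I$ be the smallest interval of the $x$-axis containing the projections of all columns, and let $W$ be its length.

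Each block will have a *base line*, spanned by two of its points. Base lines are not vertical. Fix $h_0>0$ such that all the points, and the parts of all base lines over $I$, lie in $|y|<h_0$. For $h\ge h_0$ put
$$H(h)=h+2hW/\eta .$$

**Lemma 4.** *Let $p$ be one of the points, let $h\ge h_0$, and let $z$ be a point with $x(z)\in I$ and $y(z)=H(h)$.*

1. *The part of the line $zp$ in the band $|y|\le h$ lies in the column of $p$.*
2. *If $p$ lies on or above a base line $\ell$, then this part meets $\ell$ in exactly one point $u$, and $p$ lies on the segment $uz$.*

*The mirror statements hold when $y(z)=-H(h)$.*

*Proof.* A point $(x,y)$ of the line with $|y|\le h$ satisfies
$$|x-x(p)|\le\frac{|y-y(p)|\,W}{H(h)-y(p)}<\frac{2hW}{H(h)-h}=\eta .$$
This proves the first assertion.

Traverse the part of the line in the band from bottom to top. The signed height above $\ell$ is an affine function along it. It is negative at the bottom, positive at the top, and nonnegative at $p$. So it vanishes exactly once, at or before $p$. ∎

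## 3. Paths: proof of Theorem 1

### The initial curves

Let $q=\lfloor n/4\rfloor+1$. Add $4q-n\ge1$ dummy points, with distinct $x$-coordinates, to the right of the given points. Split the $4q$ points into $q$ blocks of four consecutive points.

The base line of a block is the line through its two middle points. Its two outer points are its *anchors*. The *leg* of an anchor $p$ is the vertical ray that starts on the base line of its block and contains $p$. It points upward if $p$ is on or above the base line, and downward otherwise.

The last anchor is a dummy point, and its height affects the direction of no other leg. We choose this height so that **the number of upward legs is odd**. There are $2q$ legs, so the number of downward legs is also odd. Now define $\eta$, $I$, $W$ and $h_0$ for these $4q$ points.

The *bar* of a block is the segment of its base line between the starting points of its two legs. The bar and the two legs form a simple three-edge curve that covers the block. The curves of different blocks have disjoint $x$-ranges.

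The *chimney* $K_p$ of an anchor $p$ with an upward leg is the part of the column of $p$ on or above the base line of its block. For a downward leg it is the part on or below the base line.

### The invariant

We will join the curves without adding any edges. Throughout, we maintain a family of pairwise disjoint simple polygonal curves with the following properties.

* **(I1)** There are $3q$ edges in total. Each block has a bar on its base line, with one endpoint in the column of each of its anchors. Each anchor $p$ lies on an edge $e_p$ attached to the corresponding endpoint of the bar.
* **(I2)** Each $e_p$ is either the original leg of $p$ or a bounded segment. Every curve begins and ends with a leg.
* **(I3)** If $e_p$ is still a leg, then $K_p$ meets no edge other than $e_p$ and the bar of the block of $p$.

The initial curves have these properties. By (I1), the curves always cover all the points.

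**Lemma 5.** *Suppose that $e_p$ and $e_{p'}$ are upward legs of different curves, and that no upward leg lies between them in the left-to-right order. Then the two curves can be joined by replacing these two legs with bounded edges, so that the invariant is preserved and all other legs are unchanged. The same holds for downward legs.*

*Proof.* Assume $x(p)<x(p')$. Choose $h\ge h_0$ such that all currently bounded edges lie in $|y|<h$, and put
$$z=\Big(\frac{x(p)+x(p')}2,\ H(h)\Big).$$
Lemma 4 gives points $u$ and $u'$ on the respective base lines, in the columns of $p$ and $p'$, with $p\in uz$ and $p'\in u'z$. Replace $e_p$ by $uz$ and $e_{p'}$ by $u'z$. Slide the corresponding endpoints of the two bars along their base lines to $u$ and $u'$. The two curves are now joined at $z$, and (I1) and (I2) hold.

We check that no unwanted intersection has been created.

*New parts in the band $|y|\le h$.* These are the lower parts of $uz$ and $u'z$, and possibly short extensions of the two bars. By Lemma 4, the parts belonging to $p$ lie in $K_p$, and those belonging to $p'$ lie in $K_{p'}$. These two chimneys are disjoint, and by (I3) they meet no other edges. Each of $uz$ and $u'z$ meets its own base line only at its endpoint.

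*New parts in $y>h$.* These are the upper parts of $uz$ and $u'z$. They lie in the strip $x(p)\le x\le x(p')$ and meet each other only at $z$. The only other edges that reach $y>h$ are the remaining upward legs, and none of them lies in this strip.

So the curves are still simple and pairwise disjoint.

To verify (I3), let $e_r$ be a remaining leg. The chimney $K_r$ is disjoint from the columns of $p$ and $p'$, so it misses the new parts in the band. If $e_r$ points upward, then the column of $r$ is disjoint from the strip $x(p)\le x\le x(p')$. If $e_r$ points downward, then $K_r$ lies in $y<h$. In both cases $K_r$ also misses the new parts above the band. ∎

### Joining all the curves

Suppose there are at least three upward legs, and consider the leftmost three. A curve has only two legs, so the middle one shares a curve with at most one of the other two. Hence Lemma 5 applies. It reduces the number of upward legs by two and leaves the downward legs unchanged.

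The number of upward legs is odd, so we can continue until exactly one remains. We then do the same with the downward legs.

Now there are two legs in total, so there is exactly one curve. Cut its two legs beyond their anchors. The result is a noncrossing covering path with $3q=3\lfloor n/4\rfloor+3$ edges.

### The cycle

Let $h\ge h_0$ be such that the bounded edges of the final curve lie in $|y|<h$. Take a point $w$ on the $x$-axis strictly to the right of $I$. Cut the upward leg at height $L$ and the downward leg at height $-L$, and join both ends to $w$.

For large $L$, the parts of the two new edges over $I$ lie in $y>h$ and $y<-h$, respectively. These edges therefore meet the path only at its ends, and they meet each other only at $w$. This gives a noncrossing cycle with $3q+2$ edges.

### Running time

Keep the upward legs and the downward legs in two sorted linked lists. With each leg, store a pointer to the other leg of its curve. Start with $h=h_0$, and replace $h$ by $H(h)+1$ after each application of Lemma 5. Each of the $q-1$ applications takes constant time, so sorting dominates. This completes the proof of Theorem 1. ∎

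## 4. The upper bounds in Theorems 2 and 3

### Trees

Let $p_0$ be the leftmost point, and write $n-1=3q+r$ with $r\in\{0,1,2\}$. Split the next $3q$ points into consecutive triples. The last $r$ points are *leftovers*.

In a triple $a,b,c$, listed from left to right, call $a$ the anchor and take the line $bc$ as the base line. Define two *poles*
$$N=\big(x(p_0),\,H(h_0)\big),\qquad S=\big(x(p_0),\,-H(h_0)\big).$$
Draw the following edges.

1. Draw $NS$, which covers $p_0$.
2. For each triple $a,b,c$, let $z=N$ if $a$ is on or above the base line, and let $z=S$ otherwise. Lemma 4 gives a point $u$ on the base line, in the column of $a$, with $a\in uz$. Draw $zu$ and $uc$. The second edge covers $b$ and $c$.
3. Join each leftover to $N$.

This is a covering tree with $1+2q+r=\lfloor 2n/3\rfloor+1$ edges. After sorting, it is computed in linear time.

We check that it is noncrossing. Inside the band $|y|\le h_0$, each edge incident to a pole stays in the column of the point it covers, by Lemma 4. These columns are distinct. The edge $uc$ of a triple meets only the columns of $a$, $b$ and $c$, and it meets $zu$ only at $u$. The edges $uc$ of different triples have disjoint $x$-ranges.

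Above the band, all edges are incident to $N$. They cross the line $y=h_0$ in different columns, so above the band they meet only at $N$. The same argument applies to $S$ below the band. ∎

### Rainbow polygons

We use the standard thickening of a tree, which places at most one polygon vertex in each angular sector at each tree vertex.

**Fact A** ([4, Section 2, proof of Lemma 1]). *Let $T$ be a noncrossing tree with $e$ edges, not all collinear. For every $\delta>0$, some simple polygon with at most $2e$ vertices contains $T$ and lies in the $\delta$-neighborhood of $T$.*

Let $P$ be a $k$-colored set with no three collinear points, and let $Q\subseteq P$ contain one point of each color. Build the tree above for $Q$, but choose the shear, the columns, $I$ and $h_0$ for the whole set $P$.

The tree contains no point of $P\setminus Q$. Indeed, each edge incident to a pole meets the band $|y|\le h_0$ only in the column of a point of $Q$. Every other edge lies on a line through two points of $Q$.

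For small $\delta$, Fact A therefore gives a perfect rainbow polygon with at most $2\lfloor 2k/3\rfloor+2$ vertices. ∎

## 5. The lower bounds in Theorems 2 and 3

Three ideas in this section come from Dumitrescu et al. [3] and were also used in [4]:

* place close pairs of points, called twins, along a convex curve;
* prevent two segments that each cover two points from sharing a right endpoint;
* charge such segments to nearby endpoints.

We use our own explicit version of the point set, and we bound the charges by counting connected components.

### 5.1 The point set

We construct $X=\{a_1,b_1,\dots,a_m,b_m\}$, listed from left to right. The pair $\{a_j,b_j\}$ is *twin $j$*, and the line it spans is *twin line $j$*. A line spanned by points of two different twins is a *chord*. Two spanned lines are *independent* if they are spanned by disjoint pairs of points.

**Lemma 6.** *For every $m\ge1$ there are such a set $X$, with algebraically independent coordinates, and pairwise disjoint closed discs $D_j\supset\{a_j,b_j\}$, with the following properties.*

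* **(P1)** *A line spanned by two points outside twin $j$ misses $D_j$.*
* **(P2)** *Earlier twins lie strictly below twin line $j$, and later twins lie strictly above it.*
* **(P3)** *Two independent lines meet in a single point, which is strictly to the left of the rightmost of their four spanning points.*
* **(P4)** *Twin line $j$ meets every line spanned by two points of earlier twins strictly to the left of all of $X$.*
* **(P5)** *Two independent chords through $a_j$ and $b_j$, at least one of which leads to a later twin, meet in $D_j$.*
* **(P6)** *No three points of $X$ are collinear, and no three pairwise independent lines are concurrent.*

*Proof.* Fix $m$. All asymptotic notation refers to $\varepsilon\to0^+$. Put
$$R_j=\varepsilon^{-(m+1)j},\qquad \delta_j=\varepsilon^{m+1-j},$$
$$a_j=R_j\,(1,\,2j),\qquad b_j=a_j+\delta_jR_j\,(1,\,2j-1).$$
Note that $R_{j-1}/R_j=\varepsilon^{m+1}$ and $\varepsilon^m\le\delta_j\le\varepsilon$.

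Let $D_j$ have center $a_j$ and radius $\sqrt\varepsilon\,R_j$. For small $\varepsilon$, the points lie in $x>0$ in the stated order, the discs are disjoint, and twin $j$ lies in the interior of $D_j$.

Twin line $j$ has the equation
$$y=(2j-1)x+R_j. \tag{1}$$
A chord from twin $i$ to twin $l>i$ has $y$-intercept $(2i-2l+o(1))R_i$. Its slope is
$$\begin{cases}2l+O(\varepsilon^{m+1})&\text{if it passes through }a_l,\\[2pt] 2l-\dfrac{\delta_l}{1+\delta_l}+O(\varepsilon^{m+1})&\text{if it passes through }b_l.\end{cases}\tag{2}$$
In particular, the slopes of two chords with right points $a_l$ and $b_l$ differ by $(1+o(1))\delta_l$.

*(P1).* Scale the plane by $1/R_j$. Then $D_j$ shrinks to the point $(1,2j)$. Let the left spanning point of the line belong to twin $i$. If $i>j$, the slope of the line is bounded and its scaled intercept tends to $\pm\infty$. If $i<j$, the line tends to $y=\sigma x$, where $\sigma=2i-1$, or $\sigma=2l$ for some $l\ne j$. So $\sigma\ne2j$. In both cases the line misses $D_j$ for small $\varepsilon$.

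*(P2).* By (1), the signed height of a point of twin $i\ne j$ above twin line $j$ is $(2i-2j+1+o(1))R_i-R_j$. This is negative for $i<j$ and positive for $i>j$.

*(P3) and (P4).* Let $l$ be the last twin containing one of the four points. Scale by $1/R_l$, so that the rightmost point has abscissa tending to $1$.

Suppose first that one line is spanned by points of earlier twins. It tends to $y=\sigma x$ with $\sigma\le2l-2$. The other line tends to $y=2lx$ if it is a chord, and it equals $y=(2l-1)x+1$ if it is twin line $l$. The abscissa of the intersection tends to $0$ in the first case and to a negative number in the second. This gives (P3) for these lines, and it also gives (P4).

Otherwise the lines are chords with right points $a_l$ and $b_l$. Their scaled intercepts are $O(\varepsilon^{m+1})$. They therefore meet at scaled abscissa $O(\varepsilon^{m+1}/\delta_l)=O(\varepsilon)$, which gives (P3).

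*(P5).* If the right points of the two chords lie in different twins, then by (2) the slopes differ by at least $2-o(1)$. Otherwise the right points are $a_l$ and $b_l$ for some $l>j$, and the slopes differ by $(1+o(1))\delta_l$. In both cases the difference is $\Omega(\delta_j/\varepsilon)$. Both chords have bounded slope and pass within distance $O(\delta_jR_j)$ of $a_j$. So they meet within distance $O(\varepsilon R_j)$ of $a_j$, in the interior of $D_j$.

Now fix a sufficiently small $\varepsilon$. Properties (P1)–(P5) survive every sufficiently small perturbation of the points. Choose one that makes all coordinates algebraically independent. Then (P6) holds, because each degeneracy it excludes would give a nontrivial integer polynomial relation among the coordinates. ∎

### 5.2 Counting segments and endpoints

**Proposition 7.** *Let $X$ be as in Lemma 6. If $s$ segments with pairwise disjoint relative interiors cover $X$ and have $v$ distinct endpoints in total, then*
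$$7s+4v\ge6|X| .$$

*Proof.* Put $n=|X|$. Assign each point of $X$ to one segment containing it. By (P6), no segment receives more than two points. Call a segment *full* if it receives two, and call a point *loose* if its segment is not full.

Let $f$ be the number of full segments. There are $n-2f$ loose points, each assigned to a different segment, so
$$s\ge f+(n-2f)=n-f. \tag{3}$$

The lines of the full segments are pairwise independent. Let $G$ be the graph whose edges are the full segments and whose vertices are their endpoints. Direct each edge from left to right.

By (P3), every vertex of $G$ has in-degree at most one. Hence $G$ has no cycle, since the rightmost vertex of a cycle would have in-degree two. By (P6), every vertex has degree at most two. So each component of $G$ is a path with exactly one source and at most two sinks.

Let $c$ be the number of components. Then $G$ has $f+c$ vertices, so
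$$c\le v-f. \tag{4}$$

Say that a full segment *starts at twin $j$* if its left assigned point belongs to twin $j$. For each twin $j$ at which some full segment starts, we charge the segments starting there as follows.

**Case 1: one of $a_j,b_j$ is loose.** Only one full segment starts at twin $j$. Charge it to the loose point.

**Case 2: $a_j$ and $b_j$ are assigned to the same segment $e$.** The left endpoint of $e$ is a source. Otherwise it would be the right endpoint of a full segment whose two assigned points belong to earlier twins, contradicting (P4). Charge $e$ to this source.

**Case 3: $a_j$ and $b_j$ are assigned to two different full segments.** Call these $e$ and $e'$, where $e$ starts at twin $j$. By (P1), no other full segment meets $D_j$.

The lines of $e$ and $e'$ are chords. By (P5), they meet at a point $z\in D_j$. This point is not on twin line $j$, because the two chords cross that line at the distinct points $a_j$ and $b_j$.

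Let $g\in\{e,e'\}$. Let $p$ be its assigned point in twin $j$, and let $p^*$ be its other assigned point. Since $D_j$ is convex, contains $p$ and $z$, and does not contain $p^*$, we have two observations.

* (a) If $z$ and $p^*$ lie on the same side of twin line $j$, then $z$ lies strictly between $p$ and $p^*$. So $z$ is in the relative interior of $g$.
* (b) If $z$ is not in the relative interior of $g$, then $g$ has an endpoint on the closed segment $pz\subseteq D_j$.

*Case 3a: $e'$ starts at an earlier twin.* By (P2), the other assigned points of $e$ and $e'$ lie on opposite sides of twin line $j$. By (a), $z$ is in the relative interior of one of the two segments. It is then not in the relative interior of the second, which by (b) has an endpoint $u\in D_j$.

The two lines meet only at $z$, so $u$ is not an endpoint of the first segment. Thus $u$ has degree one in $G$ and is a source or a sink. Charge $e$ to $u$.

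*Case 3b: $e'$ also starts at twin $j$.* The point $z$ is not in the relative interior of both segments. By (b), one of them has an endpoint $u\in D_j$.

The right endpoints of $e$ and $e'$ lie at or beyond their assigned points in later twins. By convexity they are outside $D_j$. Hence $u$ is a source. Charge both $e$ and $e'$ to $u$.

**Counting the charges.** Every full segment has been charged exactly once.

A vertex charged in Case 3 for twin $j$ lies in $D_j$. It is not charged in Case 3 for another twin, because the discs are disjoint. It is not charged in Case 2, because the other twin lines miss $D_j$. A source charged in Case 2 receives at most one charge from each of its at most two edges.

So every source receives at most two charges, every sink at most one, and every loose point at most one. There are $c$ sources and at most $2c$ sinks. Using (4),
$$f\le 2c+2c+(n-2f)\le4(v-f)+n-2f .$$
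That is, $7f\le4v+n$. By (3), $7(n-s)\le4v+n$, which is the claim. ∎

For $n\ge2$, let $X_n$ be the set of Lemma 6 with $m=\lfloor n/2\rfloor$. If $n$ is odd, add one more point, keeping the coordinates algebraically independent. By Proposition 7, every cover of $X_n$ by $s$ segments with pairwise disjoint relative interiors and $v$ distinct endpoints satisfies
$$7s+4v\ge6(n-1). \tag{5}$$

### 5.3 Trees

A noncrossing covering tree for $X_n$ with $s$ edges has $v=s+1$ vertices. By (5), $11s\ge6n-10$. This completes the proof of Theorem 2. ∎

### 5.4 Rainbow polygons

Following [4], partition the edges of a noncrossing tree $T$ into the minimum number $s(T)$ of pairwise noncrossing *segments*, where a segment is a path of collinear edges. A *fork* is an endpoint of one segment that lies in the interior of another. A fork has multiplicity two if segments end at it from both sides, and multiplicity one otherwise. Let $t(T)$ be the total multiplicity of the forks.

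**Fact B** ([4, Section 2, Theorem 4]). *Let $Y$ be a set of $k-1$ points with algebraically independent coordinates. Let $\mu$ be the minimum of $2s(T)+t(T)$ over all noncrossing covering trees $T$ of $Y$. Then there is a $k$-colored set in general position for which every perfect rainbow polygon has at least $\mu$ vertices.*

Take $Y=X_{k-1}$, and let $T$ be a noncrossing covering tree of $Y$. Write $s=s(T)$ and $t=t(T)$, and let $\varphi\le t$ be the number of forks.

The $s$ segments have pairwise disjoint relative interiors. Subdividing them at the forks gives a tree with $s+\varphi$ edges whose vertices are exactly the endpoints of the segments. Hence $v=s+\varphi+1\le s+t+1$.

By (5), $11s+4t\ge6(k-2)-4=6k-16$. Therefore
$$2s+t\ \ge\ \frac2{11}\,(11s+4t)\ \ge\ \frac{12k-32}{11}.$$
Together with Fact B, this completes the proof of Theorem 3. ∎
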